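\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\wt}{{\mathrm{wt}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\by}{{\mathbf{y}}}
\newcommand{\bz}{{\mathbf{z}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Binary Linear Codes That Are Not Subnormal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary code with covering radius $R$ is subnormal if it can be split into two parts so that the
distances from any vector to the two parts add up to at most $2R+1$. Such splittings underlie the
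standard methods of lengthening and combining covering codes, and they are known to exist for many
classes of linear codes. This paper shows that a binary linear code need not be subnormal, even though
the two parts are allowed to be nonlinear. More strongly, for all $s$ and $\kappa$ there are linear codes
in which every colouring of the codewords with $\kappa$ colours leaves a deep hole that sees only one
colour at distances below $R+s$. Consequently, there are linear codes whose covering radius grows by the
full amount $s$ whenever $s$ coordinates are appended, by any rule whatever. The codes are simplex
codes of dimension $m$ punctured in $m+O(\log m)$ positions, and their covering radius is determined
exactly.
\end{abstract}

\section{Introduction}\label{sec-intro}

All codes in this paper are binary. A \emph{code} of length $n$ is a nonempty subset of $\gf(2)^n$, and an
$[n,\,k]$ code is a subspace of dimension $k$. We write $\wt$ for the Hamming weight, $\dist$ for the
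Hamming distance, and $\dist(\by,\C)$ for the least distance from $\by$ to a word of $\C$. The
\emph{covering radius} of $\C$ is
$$
R=\max\{\dist(\by,\C): \by \in \gf(2)^n\},
$$
and a vector attaining this maximum is a \emph{deep hole} of $\C$.

The \emph{norm} of a partition of $\C$ into two nonempty parts $\C_1$ and $\C_2$ is
$$
\max\{\dist(\by,\C_1)+\dist(\by,\C_2): \by \in \gf(2)^n\}.
$$
The code $\C$ is \emph{subnormal} if some partition has norm at most $2R+1$ \cite{Honkala88}. It is
\emph{normal} if the partition according to the value of some coordinate has norm at most $2R+1$
\cite{GS85}. Given such a partition, one appends $00$ to the words of $\C_1$ and $11$ to the words of
$\C_2$, and obtains a code of length $n+2$ with covering radius at most $R+1$. This is the simplest case
of the amalgamated direct sum of Graham and Sloane \cite{GS85}; see \cite[Chapter 4]{CHLL} for the
general theory.

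Whether linearity guarantees a good partition is a question that goes back to \cite{GS85}. It can be
asked for three classes of partitions, each wider than the one before: those defined by a coordinate,
those defined by a subcode of index two, and arbitrary ones. For the first class, sufficient conditions
were found in \cite{GS85}, \cite{CLS86} and \cite{KS87}. For the second, Calderbank \cite{Cald92} proved
that an $[n,\,k]$ code has a partition of norm at most $2R+1$ whenever $k(n+1)>R(R+1)$. For the third,
Honkala \cite{Honkala91} proved that every code with $R=1$, linear or not, is subnormal. The third form
of the question is the hardest to refute, since all subsets of the code must be excluded. To the best of
our knowledge it has remained open: \emph{is every binary linear code subnormal?}

The purpose of this paper is to answer this question in the negative. We construct linear codes in which
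every partition has norm at least $2R+s$, where $s$ is any prescribed integer. The obstruction persists
for partitions into any bounded number of parts. It follows that a linear code may fail to gain anything
from $s$ additional coordinates, linear or not.

\section{Mathematical background}

\subsection{Linear forms and character sums}

Let $X$ be a finite vector space over $\gf(2)$, and let $F$ be a finite multiset of linear forms on $X$.
Members of multisets are always counted with multiplicity. For $x \in X$ put
$$
\wt_F(x)=|\{P \in F: P(x)=1\}|, \qquad
\chi_F(x)=\sum_{P \in F} (-1)^{P(x)}=|F|-2\wt_F(x).
$$
Let $x_1,\ldots,x_h \in X$ with $h \ge 2$, and let $P$ be any linear form. Expanding a square gives
\begin{equation}\label{eqn-mean}
\binom{h}{2}^{-1} \sum_{i<j} (-1)^{P(x_i+x_j)}
=\frac{\left(\sum_{i} (-1)^{P(x_i)}\right)^2-h}{h(h-1)} \ \ge\ -\frac{1}{h-1}.
\end{equation}
This is the averaging behind the Plotkin bound \cite{Plotkin}. We use it in the following way.

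\begin{lemma}\label{lem-pairs}
Let $\theta$ be a positive integer with $\theta \le |F|$. Among any $L>2^{\theta}(|F|+1)$ distinct vectors
of $X$ there are two distinct ones, $x$ and $x'$, with $\chi_F(x+x') \ge \theta$.
\end{lemma}

\begin{proof}
Fix $\theta$ members of $F$. By the pigeonhole principle, there are $h \ge |F|+2$ of the vectors on which
each of these members is constant. For every pair of these $h$ vectors, the fixed members contribute
$\theta$ to $\chi_F(x+x')$. By (\ref{eqn-mean}), the contribution of the other members has mean at least
$-|F|/(h-1)>-1$ over the pairs. As it is an integer, it is nonnegative for some pair.
\end{proof}

\subsection{Ramsey's theorem and shortened BCH codes}

The next lemma is Ramsey's theorem for pairs \cite{Ramsey}.

\begin{lemma}\label{lem-ramsey}
Let $h$ and $\kappa$ be positive integers. If $K$ is large enough, then for every colouring of the
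$2$-subsets of $\{1,\ldots,K\}$ with $\kappa$ colours there is an $h$-subset whose $2$-subsets all have
the same colour.
\end{lemma}

We also need codes of fixed minimum distance and very small redundancy.

\begin{lemma}\label{lem-bch}
Let $t$ be a positive integer. For every sufficiently large $k$ there is a $[T,\,k]$ code $\cB$ with minimum
distance at least $2t+1$ such that $2^{T-k} \le (4k)^t$ and the $T$ coordinate forms $b \mapsto b_i$ on
$\cB$ are nonzero and pairwise distinct.
\end{lemma}

\begin{proof}
Choose $\mu$ with $2k<2^\mu \le 4k$. The narrow-sense BCH code of length $2^\mu-1$ and designed distance
$2t+1$ has minimum distance at least $2t+1$ and redundancy $r \le t\mu$ \cite[Chapter 5]{HP}. Since it is
cyclic, any $r$ consecutive columns of its $r \times (2^\mu-1)$ parity-check matrix are linearly
independent. Put $T=k+r$. For large $k$ we have $3r \le T \le 2k$. Let $\cB$ be the code whose
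parity-check matrix consists of the first $T$ columns. It has dimension $k$ and minimum distance at least
$2t+1$, and $2^r \le (4k)^t$. A nonzero word of $\cB^\perp$ cannot vanish on $r$ consecutive positions, so
its weight is at least $3$. This gives the assertion on the coordinate forms.
\end{proof}

\section{Punctured simplex codes}

\subsection{The definition of the codes $\C_D$}

Let $q=2^m$, and let $\tr$ be the absolute trace of $\gf(q)$. We identify $d \in \gf(q)$ with the linear
form $x \mapsto \tr(xd)$. Every linear form on $\gf(q)$ arises from exactly one $d$. As in \cite{Ding15}, a
\emph{defining set} $D \subseteq \gf(q)^*$ gives the linear code
$$
\C_D=\{\bc_x: x \in \gf(q)\}, \qquad \bc_x=(\tr(xd))_{d \in D},
$$
whose weights are expressed by character sums: $\wt(\bc_x)=(|D|-\chi_D(x))/2$.

We take $D$ to be the complement of a small set. Let $Z \subseteq \gf(q)^*$ with $|Z|<q/2$, and put
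$$
D=\gf(q)^* \setminus Z, \qquad M=|Z|+1, \qquad n=|D|=q-M.
$$
For $x \ne 0$ we have $\wt(\bc_x)=q/2-\wt_Z(x)>0$. Hence $\C_D$ is an $[n,\,m]$ code. It is the simplex
code punctured in the positions of $Z$.

\subsection{The vectors far from the codes $\C_D$}

For $F \subseteq D$, let $\by_F \in \gf(2)^D$ be the vector that is $0$ on $F$ and $1$ on $D \setminus F$.
Let $x \ne 0$. The all-one vector has distance $q/2-M+\wt_Z(x)$ from $\bc_x$. Changing its entry at $d$ to
$0$ lowers this distance by $(-1)^{\tr(xd)}$. Therefore
\begin{equation}\label{eqn-dist}
\dist(\by_F,\bc_x)=\frac{q}{2}-M+\psi_F(x), \qquad \mbox{where } \psi_F(x):=\wt_Z(x)-\chi_F(x).
\end{equation}
For the zero codeword we have $\dist(\by_F,\bc_0)=n-|F|$.

The following lemma shows that only small sets $F$ matter for the covering radius.

\begin{lemma}\label{lem-far}
If $\dist(\by,\C_D) \ge q/2-M$, then $\by+\bc_a=\by_F$ for some $a \in \gf(q)$ and some $F \subseteq D$ with
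$|F| \le M^4/2$.
\end{lemma}

\begin{proof}
Define $G$ on $\gf(q)$ by $G(0)=M$, $G(d)=-(-1)^{y_d}$ for $d \in D$, and $G(d)=0$ for $d \in Z$. By the
hypothesis, its Fourier transform is nonnegative:
$$
\lambda(x):=\sum_{d \in \gf(q)} G(d)(-1)^{\tr(xd)}=2\,\dist(\by,\bc_x)-q+2M \ge 0.
$$
The orthogonality of characters gives
$$
\sum_x \lambda(x)=qM, \qquad \sum_x \lambda(x)^2=q(M^2+n) \ge q^2,
$$
and, for every $u \ne 0$,
\begin{equation}\label{eqn-auto}
\sum_x \lambda(x)\lambda(x+u)=q\left(M^2+\chi_D(u)\right)=q\left(M^2-1-\chi_Z(u)\right) \le 2qM^2.
\end{equation}
Let $\lambda$ attain its maximum at $a$. The first two sums show that $\lambda(a) \ge q/M$. For $x \ne a$,
the sum in (\ref{eqn-auto}) with $u=a+x$ contains the term $\lambda(a)\lambda(x)$ twice, and all its terms
are nonnegative. Thus $\lambda(x) \le qM^2/\lambda(a) \le M^3$. It follows that
$$
q^2 \le \sum_x \lambda(x)^2 \le \lambda(a)^2+M^3 \cdot qM,
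$$
and hence $\lambda(a) \ge q-M^4$. Define $F$ by $\by+\bc_a=\by_F$. Then $\dist(\by,\bc_a)=n-|F|$, so
$\lambda(a)=q-2|F|$. The bound on $|F|$ follows.
\end{proof}

\begin{example}
Let $Z=\emptyset$. Then $M=1$, and Lemma \ref{lem-far} forces $F=\emptyset$. We recover the classical fact
that the simplex code has covering radius $2^{m-1}-1$ and that its deep holes are the complements of its
codewords.
\end{example}

\section{Linear codes with monochromatic deep holes}\label{sec-main}

The main result of this paper is the theorem below.

\begin{theorem}\label{thm-main}
Let $s$ and $\kappa$ be positive integers. For every sufficiently large $m$ there is a set
$Z \subseteq \gf(2^m)^*$ with $|Z|=m+O(\log m)$ such that the $[2^m-1-|Z|,\,m]$ code $\C_D$, where
$D=\gf(2^m)^* \setminus Z$, has the following property. Let $R$ be its covering radius. For every colouring
of $\C_D$ with $\kappa$ colours there is a vector $\by$ with $\dist(\by,\C_D)=R$ such that all codewords at
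distance less than $R+s$ from $\by$ have the same colour.
\end{theorem}

The implied constant and the lower bound on $m$ depend only on $s$ and $\kappa$. The statement becomes
stronger as $s$ grows, so we assume from now on that $s$ is even.

The plan is as follows. We single out codewords indexed by the edges of a large complete graph. For each
clique $S$ of a fixed size we produce a vector whose only nearby codewords are the edges of $S$. Ramsey's
theorem then supplies a monochromatic clique. The main work is to show that these vectors are deep holes,
that is, that no other vector is farther from the code. Three lemmas prepare the proof. None of the
objects in them depends on $m$.

\subsection{A family of biased sets of linear forms}

Put $h=64s^2$. Fix $K \ge 2h$ for which the conclusion of Lemma \ref{lem-ramsey} holds. The letter $S$
always denotes an $h$-subset of $\{1,\ldots,K\}$. Define
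$$
\Omega_S=\left\{(S,\xi): \xi \in \gf(2)^K, \ |\{i \in S: \xi_i=1\}|=h/2-8s\right\}, \qquad
\Omega=\bigcup_S \Omega_S.
$$
The sets $\Omega_S$ are pairwise disjoint and have a common size $f$. We put
$$
f=2^{K-h}\binom{h}{h/2-8s}, \qquad \gamma=\frac{3f}{h-1}.
$$
Let $W=\gf(2)^\Omega$. We identify each $\omega \in \Omega$ with the corresponding coordinate form on $W$,
so that $\Omega_S$ is a set of linear forms. For $1 \le i \le K$, let $e_i \in W$ be the vector whose
coordinate at $(S,\xi)$ is $\xi_i$.

\begin{lemma}\label{lem-bias}
The numbers $f$ and $\gamma$ are even integers with $s \le \gamma<f$ and $f \ge 5s+2$. For each
$\omega \in \Omega_S$, the mean of $(-1)^{\omega(e_i+e_j)}$ over the $2$-subsets $\{i,j\}$ of $S$ is
$3/(h-1)$. For $i \ne j$,
$$
\chi_{\Omega_S}(e_i+e_j)=
\begin{cases}
\gamma & \mbox{if } \{i,j\} \subseteq S, \\
0 & \mbox{otherwise.}
\end{cases}
$$
In particular, $e_i+e_j \ne 0$.
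\end{lemma}

\begin{proof}
For $\omega \in \Omega_S$ we have $\sum_{i \in S} (-1)^{\omega(e_i)}=16s$, and $(16s)^2=4h$. So the mean is
$3/(h-1)$ by (\ref{eqn-mean}). The set $\Omega_S$ is invariant under permutations of the positions in $S$.
Hence $\chi_{\Omega_S}(e_i+e_j)$ is the same for all $\{i,j\} \subseteq S$, and it equals its mean
$\gamma$. If $i \notin S$, then changing $\xi_i$ is an involution of $\Omega_S$ that reverses the sign of
each term, and the sum is $0$.

The number $f$ is a multiple of $2^h$, and $\gamma$ is a sum of $f$ signs. So both are even. The
inequalities follow from $f \ge 2^h$ and $h=64s^2$. Finally, $e_i+e_j \ne 0$ because
$\chi_{\Omega_S}(0)=f$.
\end{proof}

For $v \in W$ define the even integer
$$
H(v)=\max_S \chi_{\Omega_S}(v).
$$
The next lemma is the key step. Its proof shows that a multiset whose character sums never exceed $H$ by
much must almost coincide with a single $\Omega_S$. The error is bounded in terms of $s$ alone, however
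large $K$ is.

\begin{lemma}\label{lem-rigid}
Let $F$ be a multiset of linear forms on $W$ such that $\chi_F(v) \le H(v)+s$ for all $v \in W$. Then
$\chi_F(e_i+e_j) \ge \gamma$ for some $i \ne j$.
\end{lemma}

\begin{proof}
We view both vectors of $W$ and linear forms on $W$ as subsets of $\Omega$, so that
$P(v)=|P \cap v| \bmod 2$. The coordinate forms are the singletons. For $U \subseteq \Omega$ put
$\|U\|=\max_S |U \cap \Omega_S|$. Let $F_0$ and $F_1$ consist of the members of $F$ of even and of odd size,
respectively.

Taking $v=\emptyset$ and $v=\Omega$ in the hypothesis gives $|F| \le f+s$ and $|F_0|-|F_1| \le -f+s$. Thus
\begin{equation}\label{eqn-sizes}
|F| \le f+s, \qquad |F_1| \ge f-s.
\end{equation}
Now take $v=\Omega \setminus U$. Then $H(v)=-f+2\|U\|$, while
$$
\chi_F(v)=\chi_{F_0}(U)-\chi_{F_1}(U) \ge -|F|+2\wt_{F_1}(U).
$$
Together with (\ref{eqn-sizes}), this yields
\begin{equation}\label{eqn-lip}
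\wt_{F_1}(U) \le \|U\|+s \qquad \mbox{for all } U \subseteq \Omega.
\end{equation}

Choose a longest sequence $U_1,\ldots,U_\ell$ of subsets of $\Omega$, possibly with $\ell=0$, such that for
each $i$ we have $\|U_i\| \le 1$ and at least two members of $F_1$ take the value $1$ at $U_i$ and vanish at
$U_1,\ldots,U_{i-1}$. Let $F_2$ consist of the members of $F_1$ that vanish at every $U_i$, and put
$g=|F_1|-|F_2|$. Then $g \ge 2\ell$. Let $U$ be the sum in $W$ of a uniformly random subfamily of
$U_1,\ldots,U_\ell$. The expected value of $\wt_{F_1}(U)$ is $g/2$, and that of $\|U\|$ is at most $\ell/2$.
By (\ref{eqn-lip}), $g \le \ell+2s \le g/2+2s$. Hence $g \le 4s$ and
$$
|F_2| \ge f-5s \ge 2.
$$

Since the sequence cannot be extended, at most one member of $F_2$ takes the value $1$ at any given $U$ with
$\|U\| \le 1$. Applying this to singletons shows that the members of $F_2$ are pairwise disjoint. They are
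nonempty, because their sizes are odd. Let $\omega \in P$ and $\omega' \in P'$, where $P$ and $P'$ are
different members of $F_2$. Both $P$ and $P'$ take the value $1$ at $\{\omega,\omega'\}$. So
$\|\{\omega,\omega'\}\|=2$, which means that $\omega$ and $\omega'$ lie in the same set $\Omega_S$. As
$|F_2| \ge 2$, all members of $F_2$ are therefore contained in one set $\Omega_S$.

Let $p$ be the number of singletons in $F_2$. Disjointness gives $p+2(|F_2|-p) \le f$, so $p \ge f-10s$. By
(\ref{eqn-sizes}), $F$ has at most $11s$ members besides these $p$ coordinate forms from $\Omega_S$. By
Lemma \ref{lem-bias} and (\ref{eqn-mean}), the mean of $\chi_F(e_i+e_j)$ over the $2$-subsets of $S$ is at
least
$$
\frac{3(f-10s)-11s}{h-1}=\gamma-\frac{41s}{64s^2-1}>\gamma-1.
$$
The values $\chi_F(e_i+e_j)$ are integers, so one of them is at least $\gamma$.
\end{proof}

\subsection{A multiset of linear forms with prescribed weights}

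Put $\theta=2f+s+10$. Enlarge $W$ to a space $V$ by adjoining new basis vectors $u_{v,i}$, one for each
$v \in W$ and each $1 \le i \le 2^\theta$. The unit vectors of $W$ and the vectors $u_{v,i}$ form a basis of
$V$. Define
$$
A_1=\{e_i+e_j: i \ne j\}, \qquad A_2=\{v+u_{v,i}+u_{v,j}: v \in W, \ i \ne j\}.
$$
These are disjoint sets of nonzero vectors of $V$. The vectors of $A_2$ will serve to enforce the hypothesis
of Lemma \ref{lem-rigid}.

\begin{lemma}\label{lem-weights}
There are an even integer $w \ge f$ and a multiset $Y$ of nonzero linear forms on $V$ such that
\begin{itemize}
\item $\wt_Y(x)=w$ for $x \in A_1$;
\item $\wt_Y(x)=w-\gamma+s+H(v)$ for $x=v+u_{v,i}+u_{v,j} \in A_2$; and
\item $\wt_Y(x) \ge w+f+s$ for every other nonzero $x \in V$.
\end{itemize}
\end{lemma}

\begin{proof}
For an integer-valued function $z$ on the linear forms on $V$, write $\wt_z(x)=\sum_{P(x)=1} z(P)$. Let
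$z_0(P)=(H(v)-\gamma+s)/2$ if $P$ is the coordinate form belonging to a basis vector $u_{v,i}$, and let
$z_0(P)=0$ otherwise. These values are integers, since $H(v)$, $\gamma$ and $s$ are even. Then $\wt_{z_0}$
vanishes on $A_1$, and $\wt_{z_0}(v+u_{v,i}+u_{v,j})=H(v)-\gamma+s$.

Let $A_3$ be the set of nonzero vectors outside $A_1 \cup A_2$. For positive integers $L_1$ and $L_2$ put
$$
z(P)=z_0(P)+L_1-L_2\sum_{x' \in A_3} (-1)^{P(x')}.
$$
For nonzero $x$ and $x'$, the sum $\sum_{P(x)=1} (-1)^{P(x')}$ equals $-|V|/2$ if $x'=x$, and $0$ otherwise.
Hence, with $w=L_1|V|/2$,
$$
\wt_z(x)=
\begin{cases}
w+\wt_{z_0}(x) & \mbox{if } x \in A_1 \cup A_2, \\
w+\wt_{z_0}(x)+L_2|V|/2 & \mbox{if } x \in A_3.
\end{cases}
$$
First choose $L_2$ so that $\wt_{z_0}(x)+L_2|V|/2 \ge f+s$ for all $x$. Then choose $L_1$ so that $z$ is
nonnegative and $w \ge f$. The integer $w$ is even because $|V| \ge 4$. Let $Y$ contain each nonzero form
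$P$ exactly $z(P)$ times.
\end{proof}

\subsection*{{\bf Proof of Theorem \ref{thm-main}:}}

\emph{The code.} Write $Y=\{P_1,\ldots,P_N\}$, and put $t=(w+f+s)/2$ and $k=m-\dim V$. Let $m$ be large, and
let $\cB$ be the $[T,\,k]$ code of Lemma \ref{lem-bch}. We may assume that $T \ge N$. Fix a linear
isomorphism of $\gf(q)$ with $V \oplus \cB$, and write the elements of the latter as $(x,b)$. Let $Z$ consist
of the linear forms
$$
(x,b) \mapsto P_i(x)+b_i \quad (1 \le i \le N), \qquad\qquad (x,b) \mapsto b_i \quad (1 \le i \le T).
$$
Within each of the two lists, the restrictions to $\cB$ are nonzero and pairwise distinct. The forms in the
first list are nonzero on $V$, and those in the second vanish on $V$. So $Z$ is a subset of $\gf(q)^*$ of size
$N+T=m+O(\log m)$. Moreover,
\begin{equation}\label{eqn-wtZ}
\wt_Z(x,0)=\wt_Y(x), \qquad \wt_Z(x,b) \ge 2t+1>w+f+s \ \mbox{ if } b \ne 0.
\end{equation}
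We shall show that the covering radius of $\C_D$ is
\begin{equation}\label{eqn-R}
R:=\frac{q}{2}-M+w-\gamma.
\end{equation}

\emph{Vectors at distance $R$.} Extend the forms in $\Omega_S$ to $V \oplus \cB$ by letting them vanish on
$\cB$ and on all $u_{v,i}$. Call the resulting set $F_S$. Its members are nonzero and vanish on $\cB$, so
$F_S \subseteq D$. Lemmas \ref{lem-bias} and \ref{lem-weights} and (\ref{eqn-wtZ}) give the entries of
Table \ref{tab-psi}.

\begin{table}[ht]
\begin{center}
\caption{The values of $\psi_{F_S}=\wt_Z-\chi_{F_S}$ at the nonzero vectors of $V \oplus \cB$}\label{tab-psi}
\begin{tabular}{|l|c|c|c|} \hline
Vector & $\wt_Z$ & $\chi_{F_S}$ & $\psi_{F_S}$ \\ \hline
$(e_i+e_j,\,0)$ with $\{i,j\} \subseteq S$ & $w$ & $\gamma$ & $w-\gamma$ \\ \hline
$(e_i+e_j,\,0)$ with $\{i,j\} \not\subseteq S$ & $w$ & $0$ & $w$ \\ \hline
$(v+u_{v,i}+u_{v,j},\,0)$ & $w-\gamma+s+H(v)$ & $\le H(v)$ & $\ge w-\gamma+s$ \\ \hline
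any other nonzero vector & $\ge w+f+s$ & $\le f$ & $\ge w+s$ \\ \hline
\end{tabular}
\end{center}
\end{table}

Since $\gamma \ge s$, we have $\psi_{F_S} \ge w-\gamma+s$ in the last three rows. Also
$\dist(\by_{F_S},\bc_0)=q-M-f \ge R+s$ for large $m$. Put
$$
E_S=\{\bc_{(e_i+e_j,\,0)}: i,j \in S, \ i \ne j\}.
$$
It now follows from (\ref{eqn-dist}) that
\begin{equation}\label{eqn-hole}
\dist(\by_{F_S},\bc)=R \ \mbox{ for } \bc \in E_S, \qquad
\dist(\by_{F_S},\bc) \ge R+s \ \mbox{ for } \bc \in \C_D \setminus E_S.
\end{equation}

\emph{No vector is farther.} Suppose that $\dist(\by,\C_D)>R$. Since $w>\gamma$, Lemma \ref{lem-far} applies.
After adding a codeword to $\by$, we may assume that $\by=\by_F$ with $|F| \le M^4/2$. By (\ref{eqn-dist}),
\begin{equation}\label{eqn-contra}
\psi_F(x,b)>w-\gamma \qquad \mbox{for all } (x,b) \ne (0,0).
\end{equation}

Assume first that $|F| \ge \theta$. Consider the vectors of $\gf(2)^T$ that have weight $t+5$ and vanish in
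the first $N$ positions. As $\cB$ has at most $(4k)^t$ cosets, one coset contains at least
$$
\binom{T-N}{t+5}(4k)^{-t}
$$
of them. Since $t$ and $N$ are fixed and $T \ge k$, this number is at least a positive constant times $k^5$.
On the other hand, $M=O(k)$, so $2^\theta(|F|+1)=O(k^4)$. Translate these vectors into $\cB$ by adding one of
them to all. For large $m$, Lemma \ref{lem-pairs} shows that two of them have a sum $b \in \cB$ with $b \ne 0$
and $\chi_F(0,b) \ge \theta$. The word $b$ vanishes in the first $N$ positions, so
$\wt_Z(0,b)=\wt(b) \le 2t+10$. Hence
$$
\psi_F(0,b) \le 2t+10-\theta=w-f<w-\gamma,
$$
contrary to (\ref{eqn-contra}).

Assume next that $|F|<\theta$. Let $v \in W$. There are $2^\theta>2^{|F|}$ vectors $u_{v,i}$, so there are
$i \ne j$ such that every member of $F$ vanishes at $(u_{v,i}+u_{v,j},\,0)$. Then
$$
\psi_F(v+u_{v,i}+u_{v,j},\,0)=w-\gamma+s+H(v)-\chi_F(v,0).
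$$
By (\ref{eqn-contra}), $\chi_F(v,0)<H(v)+s$. This holds for every $v \in W$, so Lemma \ref{lem-rigid} applies
to the multiset of restrictions of the members of $F$ to $W$. It gives $x \in A_1$ with
$\chi_F(x,0) \ge \gamma$. Then $\psi_F(x,0) \le w-\gamma$, again contrary to (\ref{eqn-contra}).

Thus $R$ is the covering radius of $\C_D$, and every $\by_{F_S}$ is a deep hole.

\emph{The colouring.} Let $\C_D$ be coloured with $\kappa$ colours. Give each $2$-subset $\{i,j\}$ of
$\{1,\ldots,K\}$ the colour of the codeword $\bc_{(e_i+e_j,\,0)}$. By the choice of $K$, there is an $S$ such
that all words of $E_S$ have the same colour. By (\ref{eqn-hole}), the vector $\by=\by_{F_S}$ has the required
properties. \hfill $\Box$

\section{The partitions and the extensions of the codes}

We can now answer the question of Section \ref{sec-intro}.

\begin{corollary}\label{cor-subnormal}
Let $\C_D$ be a code of Theorem \ref{thm-main} with $\kappa \ge 2$. Then every partition of $\C_D$ into two
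nonempty parts has norm at least $2R+s$. In particular, there are binary linear codes of every sufficiently
large dimension that are not subnormal.
\end{corollary}

\begin{proof}
Colour each codeword by its part, and let $\by$ be the vector given by Theorem \ref{thm-main}. One part is at
distance $R$ from $\by$, and the other is at distance at least $R+s$. For the last statement take $s=2$.
\end{proof}

For $s \ge 2$ these codes are in particular not normal. Corollary \ref{cor-subnormal} also covers the
partition into a proper subcode and its complement. So all the $j$-norms of Calderbank \cite{Cald92} are at
least $2R+s$, and the hypothesis $k(n+1)>R(R+1)$ cannot be dropped from his theorem.

The next corollary shows that a blockwise direct sum \cite[Chapter 4]{CHLL} of $\C_D$ with at most $\kappa$
codes of covering radius at most $s$ is never better than the ordinary direct sum with the best of them.

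\begin{corollary}\label{cor-extend}
Let $\C_D$ be a code of Theorem \ref{thm-main}, and let $\C_1,\ldots,\C_\kappa$ be disjoint sets, possibly
empty, with union $\C_D$. Let $\rho \le s$, and let $\cE_1,\ldots,\cE_\kappa$ be codes of a common length, each
with covering radius at least $\rho$. Then the code $\bigcup_i (\C_i \times \cE_i)$ has covering radius at least
$R+\rho$.

In particular, let $\kappa=2^s$. Then for every $\ell \le s$ and every map $\phi: \C_D \to \gf(2)^\ell$, the code
$\{(\bc,\phi(\bc)): \bc \in \C_D\}$ has covering radius exactly $R+\ell$.
\end{corollary}

\begin{proof}
Let $\by$ be a deep hole such that all codewords at distance less than $R+s$ from $\by$ lie in one set $\C_i$.
Let $\bz$ be a deep hole of $\cE_i$. The vector $(\by,\bz)$ is at distance at least $R+\rho$ from
$\C_i \times \cE_i$, and at distance at least $R+s$ from all other words. For the second statement, take the
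fibres of $\phi$ as the sets $\C_i$, and note that a code consisting of one word of length $\ell$ has covering
radius $\ell$. The upper bound $R+\ell$ is trivial.
\end{proof}

\section{Concluding remarks}

Several ingredients of the construction have a long history. Deleting a set of columns from a simplex code is
the method of Solomon and Stiffler \cite{SS65}, who used it to control the minimum distance. Here it is used to
control the deep holes. The description by a defining set and character sums is taken from \cite{Ding15}.
Lemma \ref{lem-weights} is an instance of the standard Fourier inversion between the weights of a linear code
and the multiplicities of its columns. Lemma \ref{lem-far} is a Fourier analogue of the fact that a large system
of equiangular lines with a fixed angle can be switched so that nearly all inner products are positive
\cite{BDKS}, and its bound on the second largest Fourier coefficient is in the spirit of \cite{Balla}. The
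abnormal codes of \cite{KS87} are nonlinear. In a nonlinear code, the words near a chosen vector can be
selected one at a time. This is impossible in a linear code, and Lemma \ref{lem-rigid} takes the place of that
freedom.

Let $K(n,R)$ be the least size of a code of length $n$ with covering radius $R$, and let $t[n,k]$ be the least
covering radius of an $[n,\,k]$ code. Normality and subnormality have been studied in large part for the sake of
the inequalities $K(n+2,R+1) \le K(n,R)$ for $R<n$ and $t[n+2,k] \le t[n,k]+1$ for $k \ge 1$; see \cite{CLS86},
\cite{KS87} and \cite{CHLL}. Corollary \ref{cor-extend} shows that neither can be proved by a lengthening
procedure that applies to all linear codes. It does not refute them, since we make no claim that our codes are
optimal coverings.

The lower bound on $m$ that comes out of the proof is enormous, and we have not tried to reduce it. It would be
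interesting to find a short linear code that is not subnormal, and to determine how fast $s$ can grow with the
length in Corollary \ref{cor-subnormal}.

\end{document}
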